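\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{WHERE DOUBLE PARTON CORRELATIONS DOMINATE\\ IN PERTURBATIVE QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the exact boundary of the region of $x_1,x_2,Q^2$ in which
perturbative correlations asymptotically dominate two-parton distributions in
the leading logarithm approximation. The asymptotic form is derived on both
sides of this boundary and on it, with normalization and full quark-gluon
mixing. We also determine where factorization survives, and the small-$x$ limit
of the correlations at fixed $Q^2$.
\end{abstract}

Double parton scattering, measured by the CDF Collaboration~\cite{cdf} and now
studied at the LHC, gives access to the joint distribution of two partons in a
proton. This distribution is often replaced by a product of single
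distributions. The QCD evolution equations~\cite{kirschner,ssz} do not preserve
such a product, because the two partons may descend from a common parent.
Snigirev~\cite{talk}, building on Refs.~\cite{snig03,ks}, stressed that this
splitting contribution eventually dominates at finite $x_1,x_2$, and that the
asymptotic argument does not say where the dominance sets in. He reported
numerically a relative size of 10--30\% at $x\le0.1$ and conjectured that it
tends to a constant as $x\to0$.

Later analytic work has dealt with the opposite end of the kinematic range. For
one slow and one fast parton the splitting term is suppressed by the initial
parton multiplicity~\cite{snig11}. In the double logarithm approximation it has
the same leading exponent as the factorized term, the non-exponential factors
being left open~\cite{rs}. A lowest-order estimate of its weight was given in
Ref.~\cite{bdfs}. Golec-Biernat and Sta\'sto~\cite{gbs} argued, in the purely
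gluonic case, that the momentum sum rule~\cite{gs} is necessary for small-$x$
factorization, and found numerically that it restores factorization up to a few
per cent. Two-loop splitting has also been computed and studied
numerically~\cite{nlo}. To our knowledge the transition between the small-$x$
and finite-$x$ behaviours has not been located. Here we locate it and solve the
asymptotic problem across it. We then show that the sum rule gives exact
asymptotic factorization on two lines, bound the violation from below along
$x_1=x_2$, and settle the conjecture of Ref.~\cite{talk}.

Let us fix the notation. We use the leading logarithm approximation with
$N_c=3$, $C_F=4/3$ and a fixed number $n_f\ge1$ of massless flavours. The
distributions are unpolarized and integrated over the transverse distance. The
natural variables are
$$
t=\frac{6}{33-2n_f}\ln L,\qquad
L=\frac{\ln(Q^2/\Lambda^2)}{\ln(\mu^2/\Lambda^2)},\qquad Y=\ln\frac1x .
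$$
Let $P_{i\to j}$ be the DGLAP kernels~\cite{dglap}, and let
$P_{i\to l_1l_2}(z)=P_{i\to l_2l_1}(1-z)$ be the unregularized kernels in which
$l_1$ takes the fraction $z$. Put
$$
A_{ij}(n)=\int_0^1dz\,z^nP_{i\to j}(z),\qquad
B_i^{l_1l_2}(n_1,n_2)=\int_0^1dz\,z^{n_1}(1-z)^{n_2}P_{i\to l_1l_2}(z).
$$
The moments of the initial distributions at $t=0$, with weights $x^n$ and
$x_1^{n_1}x_2^{n_2}$, are denoted by $M^j(n)$ and $M^{j_1j_2}(n_1,n_2)$. We
assume only that both initial distributions are non-negative and non-zero, and
that these moments are finite for $n,n_1,n_2>n_0$, where $0\le n_0<1$. For flat
or valence-like input $n_0=0$.

The Laplace transform of $xD^j(x,t)$ in $Y$ is the row vector $M(n)e^{tA(n)}$,
and $e^{tA(n)}$ is the transform of the non-negative Green's functions. The
known solution for the double distribution~\cite{ssz,snig03} is
\begin{equation}\label{sol}
x_1x_2D^{j_1j_2}(x_1,x_2,t)=G_0+G,\qquad G=\int_0^t ds\,g(s).
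\end{equation}
With $u=t-s$, $n_{12}=n_1+n_2$ and repeated parton indices summed, the Laplace
transforms in $Y_1,Y_2$ are
\begin{align}
\hat G_0&=M^{l_1l_2}(n_1,n_2)\,[e^{tA(n_1)}]_{l_1j_1}[e^{tA(n_2)}]_{l_2j_2},
\nonumber\\
\hat g(s)&=[M(n_{12})e^{sA(n_{12})}]^i\,B_i^{l_1l_2}(n_1,n_2)\,
[e^{uA(n_1)}]_{l_1j_1}[e^{uA(n_2)}]_{l_2j_2}.\label{ghat}
\end{align}
Thus $G_0$ carries the unknown two-parton input, and $g(s)$ describes a
splitting at the evolution time $s$. In $x$ space $g(s)$ is the convolution of
two Green's functions with the source
\begin{equation}\label{source}
S^{l_1l_2}=z(1-z)\,XD^i(X,s)\,P_{i\to l_1l_2}(z),\qquad X=x_1+x_2,\quad z=x_1/X .
\end{equation}
We study the ratios
\begin{equation}\label{ratio}
R=\frac{G}{x_1D^{j_1}(x_1,t)\,x_2D^{j_2}(x_2,t)},\qquad
K=\frac{D^{j_1j_2}(x_1,x_2,t)}{D^{j_1}(x_1,t)\,D^{j_2}(x_2,t)} .
\end{equation}
For two gluons $R$ is the ratio of Ref.~\cite{talk}, apart from a factor
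$(1-x_1-x_2)^2$ which tends to one in every limit taken below.

For real $n>0$ the matrix $A(n)$ is irreducible and has non-negative
off-diagonal entries. By the Perron--Frobenius theorem its eigenvalue
$\lambda(n)$ of largest real part is real and simple, with positive right and
left eigenvectors $r(n)$, $\ell(n)$. We normalize them by $r_g=1$,
$\ell\cdot r=1$. Momentum conservation gives $\lambda(1)=0$ and
$r(1)=(1,\dots,1)$. It is shown below that $\lambda''>0$ and that
$v(n)=-\lambda'(n)$ decreases from $\infty$ to $0$. The central quantity is
\begin{equation}\label{Delta}
\Delta(n_1,n_2)=\lambda(n_1)+\lambda(n_2)-\lambda(n_{12}).
\end{equation}
That $\Delta<0$ for large moments is the reason given for the dominance at
finite $x$ in Ref.~\cite{ks}. The function $\Delta$ decreases in each argument,
and it is positive if $n_1\le1$ or $n_2\le1$. On the diagonal it has exactly one
zero,
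\begin{equation}\label{nc}
\lambda(2n_c)=2\lambda(n_c),\quad n_c>1,\qquad v_c=v(n_c),\quad v_*=v(2n_c)<v_c .
\end{equation}
We also need the positive amplitudes
\begin{align*}
a(n)&=M(n)\cdot r(n),&
a(n_1,n_2)&=M^{l_1l_2}(n_1,n_2)\,r_{l_1}(n_1)r_{l_2}(n_2),\\
b_i(n_1,n_2)&=B_i^{l_1l_2}(n_1,n_2)\,r_{l_1}(n_1)r_{l_2}(n_2),&
\mathcal C(n_1,n_2)&=a(n_{12})\,\ell(n_{12})\cdot b(n_1,n_2).
\end{align*}

Now let $t\to\infty$ along a ray
\begin{equation}\label{ray}
Y_k=v_kt+O(1),\qquad v_k=v(n_k),\quad n_k>n_0,\quad k=1,2,
\end{equation}
so that each $x_k$ falls as a power of $\ln Q^2$. For $n_0=0$ all $v_1,v_2>0$
are covered. Our main result is that {\it $G/G_0\to\infty$ if and only if
$\Delta(n_1,n_2)\le0$}. More precisely, there are four cases, in which $\simeq$
means that the ratio of the two sides tends to one.

\medskip\noindent
(A) If $\Delta(n_1,n_2)>0$, both ratios have finite limits which do not depend
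on the species $j_1,j_2$:
\begin{equation}\label{A}
R_\infty=\frac{M(n_{12})\,[\lambda(n_1)+\lambda(n_2)-A(n_{12})]^{-1}\,b(n_1,n_2)}
{a(n_1)a(n_2)},\qquad
K_\infty=R_\infty+\frac{a(n_1,n_2)}{a(n_1)a(n_2)} .
\end{equation}

\noindent
(B) If $\Delta(n_1,n_2)=0$, then $R$ grows as $\sqrt t$. In the whole transition
layer $Y_k=v_kt+\xi_k\sqrt t+O(1)$, with $d_k=v(n_k)-v(n_{12})>0$,
\begin{equation}\label{B}
R\simeq\frac{\mathcal C(n_1,n_2)\sqrt t}{a(n_1)a(n_2)}\int_0^\infty d\sigma\,
\exp\Big[-\sum_k\frac{2\sigma d_k\xi_k+\sigma^2d_k^2}{2\lambda''(n_k)}\Big].
\end{equation}

\noindent
(C) If $\Delta(n_1,n_2)<0$ and the ray is not on the segment $v_1=v_2\le v_*$,
the equations
\begin{equation}\label{saddle}
\Delta(m_1,m_2)=0,\qquad v_k=\tau\,v(m_{12})+(1-\tau)\,v(m_k)
\end{equation}
have a unique solution with $0<\tau<1$. With $d_k=v(m_k)-v(m_{12})$,
\begin{gather}
x_1x_2D^{j_1j_2}\simeq
\frac{\mathcal C(m_1,m_2)\,\ell_{j_1}(m_1)\ell_{j_2}(m_2)}{\sqrt{2\pi tW}}\;
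x_1^{-m_1}x_2^{-m_2}\,e^{t\lambda(m_{12})},\label{C}\\
W=\tau\lambda''(m_{12})(d_1-d_2)^2
+(1-\tau)\big[d_1^2\lambda''(m_2)+d_2^2\lambda''(m_1)\big].\nonumber
\end{gather}
The ratio $R$ is of order $\sqrt t\,e^{\epsilon t}$, where
$\epsilon=\sum_k[\lambda(m_k)+m_kv_k-\lambda(n_k)-n_kv_k]>0$.

\medskip\noindent
(D) If $v_1=v_2=v(n)<v_*$ and $z=x_1/X$ is fixed, the double distribution is
proportional to a {\it single} distribution:
\begin{equation}\label{D}
x_1x_2D^{j_1j_2}\simeq H^{j_1j_2}(z)\,XD^g(X,t)/\ell_g(n).
\end{equation}
The positive function $H$ does not depend on the hadron. It is fixed by its
moments on the line ${\rm Re}\,\omega=n/2$,
\begin{equation}\label{H}
\int_0^1\frac{dz\,H(z)}{z^{1-\omega}(1-z)^{1-n+\omega}}
=\ell_i(n)B_i(\omega,n-\omega)
\big[\lambda(n)-A(\omega)\otimes1-1\otimes A(n-\omega)\big]^{-1}.
\end{equation}
Here $R$ is of order $\sqrt t\,e^{-t\psi}$ with $\psi=\lambda(n)+nv(n)<0$. At
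the end point $v_1=v_2=v_*$, Eq.~(\ref{C}) holds with $m_1=m_2=n_c$ and with
$(2\pi tW)^{-1/2}$ replaced by a positive constant times $t^{-1/4}$.

\medskip
On the diagonal, case (C) is the interval $v_*<v<v_c$, and there
$m_1=m_2=n_c$ for every $v$. The evolution therefore generates the power law
$D^{j_1j_2}\propto(x_1x_2)^{-1-n_c}$, with an exponent that depends on $n_f$
alone.

To derive these statements we first need control of the entire Mellin contour.
For real $p$ we claim that
\begin{equation}\label{decay}
\big|[e^{tA(n+ip)}]_{ij}\big|\le\frac{r_i(n)}{r_j(n)}\,e^{t\lambda(n)}\rho(p)^t,
\qquad \rho(p)=\Big[1+\frac{p^2}{(n+1)^2}\Big]^{-C_F/2}.
\end{equation}
Indeed, both diagonal kernels obey
$P_{i\to i}(z)\ge C_F/(1-z)\ge C_F/\ln(1/z)$ for $z<1$, so that
$$
A_{ii}(n)-{\rm Re}\,A_{ii}(n+ip)\ge
C_F\int_0^\infty\frac{dy}{y}\,e^{-(n+1)y}(1-\cos py)=-\ln\rho(p).
$$
Also $|A_{ij}(n+ip)|\le A_{ij}(n)$ for $i\ne j$. In the norm
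$\|w\|=\max_i|w_i|/r_i(n)$ it follows that
$$
\|1+\varepsilon A(n+ip)\|\le1+\varepsilon[\lambda(n)+\ln\rho(p)]+O(\varepsilon^2).
$$
Raising this to the power $t/\varepsilon$ and letting $\varepsilon\to0$ gives
(\ref{decay}).

In particular ${\rm Re}\,\lambda(n+ip)\le\lambda(n)+\ln\rho(p)$ for small $p$,
whence $\lambda''(n)\ge C_F/(n+1)^2$. The entries of $A$ do not increase with
$n$, so $\lambda'=\ell A'r<0$. The eigenvalue lies between the largest diagonal
entry and the largest row sum. Hence $\lambda\to\infty$ as $n\to0$, and
$\lambda=-2C_F\ln n+O(1)$ as $n\to\infty$. The stated properties of $v$ follow.
Those of $\Delta$ follow from $\partial\Delta/\partial n_k=v(n_{12})-v(n_k)<0$,
$\Delta>\lambda(n_k)$ and $\Delta(n,n)\to-\infty$.

Near the real axis
$e^{tA(\omega)}=e^{t\lambda(\omega)}[r(\omega)\ell(\omega)+O(e^{-ct})]$. Here
and below $c,C$ denote positive constants. Bernoulli's inequality gives
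$\rho^t\le(1+ctp^2)^{-2/3}$ for $t\ge1$, and $\rho^t\le(1+ctp^2)^{-2}$ for
$t\ge3$. After the rescaling $p\to p/\sqrt t$, dominated convergence in the
inverse transform gives, uniformly in $Y$,
\begin{equation}\label{single}
xD^j(x,t)=\frac{a(n)\ell_j(n)\,e^{nY+t\lambda(n)}}{\sqrt{2\pi t\lambda''(n)}}
\Big[\exp\Big(-\frac{(Y-v(n)t)^2}{2t\lambda''(n)}\Big)+o(1)\Big].
\end{equation}
The same step in two variables shows that on every ray (\ref{ray}), and in the
layer of case (B),
\begin{equation}\label{hom}
K-R\to\frac{a(n_1,n_2)}{a(n_1)a(n_2)} .
\end{equation}
It remains to find $G$.

Invert (\ref{ghat}) along the contours $m_k+ip_k$, with $m_k>0$ and
$m_{12}>n_0$. Define
\begin{align*}
\phi&=m_1Y_1+m_2Y_2+s\lambda(m_{12})+u[\lambda(m_1)+\lambda(m_2)],\\
\bar Y_k&=s\,v(m_{12})+u\,v(m_k),\qquad
\Sigma_{kk'}=s\lambda''(m_{12})+u\lambda''(m_k)\delta_{kk'} .
\end{align*}
The gradient of $\phi$ with respect to $(m_1,m_2)$ is $Y-\bar Y$, and its
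Hessian is $\Sigma$. We need one bound and one limit for $g$. The bound, valid
for large $t$ and all $0\le s\le t$, is
\begin{equation}\label{bound}
0\le g(s)\le\frac{C\,e^{\phi}}{\sqrt{t(1+u)}}\,
\exp\Big(-\frac{|Y_1+Y_2-\bar Y_1-\bar Y_2|}{\sqrt t}\Big).
\end{equation}
We prove it first without the last factor. The moduli of $M$ and $B$ are largest
on the real axis, so (\ref{decay}) gives
$$
g\le Ce^\phi\int d^2p\;\rho(p_1+p_2)^s\rho(p_1)^u\rho(p_2)^u ,
$$
each $\rho$ being taken at its own real moment. For $s\le t/2$ the integral is
at most $C/u$. For $s\ge t/2$ and $u\ge1$ it is at most $C/\sqrt{su}$. For $u<1$
we use $x$ space instead. Since $z(1-z)P_{i\to l_1l_2}(z)$ is a polynomial and
$X^{m_{12}}XD^i(X,s)\le Ce^{s\lambda(m_{12})}/\sqrt s$ by (\ref{decay}), we have
\begin{equation}\label{Sbound}
S^{l_1l_2}\le C\,x_1^{-m_1}x_2^{-m_2}\,e^{s\lambda(m_{12})}/\sqrt s\qquad(s\ge1).
\end{equation}
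Convolution with the non-negative Green's functions multiplies this bound by at
most $Ce^{u[\lambda(m_1)+\lambda(m_2)]}$, as required. All the constants are
locally uniform in $m_k$. We may therefore shift both $m_k$ by $\pm1/\sqrt t$,
which changes $\phi$ by $\pm(Y_1+Y_2-\bar Y_1-\bar Y_2)/\sqrt t+O(1)$. The
better choice of sign gives (\ref{bound}).

The limit, valid uniformly in $Y_k$ when $s,u\to\infty$ in any manner, is
\begin{equation}\label{gauss}
g(s)=e^\phi\Big[\mathcal C(m_1,m_2)\,\ell_{j_1}(m_1)\ell_{j_2}(m_2)\,
\mathcal N_\Sigma(Y-\bar Y)+o\big((tu)^{-1/2}\big)\Big],
\end{equation}
where $\mathcal N_\Sigma$ is the normalized Gaussian with covariance $\Sigma$.
To see this put $p=\Sigma^{-1/2}q$ and note that $\det\Sigma$ is of order $tu$.
The product of the three factors $\rho$ is at most $(1+c|q|^2)^{-2}$, which is
integrable. At fixed $q$ one has $p_1+p_2=O(s^{-1/2})$ and $p_k=O(u^{-1/2})$.
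The three matrix exponentials then reduce to their leading eigenvalues, and the
cubic terms in the exponent vanish. Dominated convergence gives (\ref{gauss}).
If instead $s$ is fixed and $u\to\infty$, the same argument applies with
$\mathcal Ce^{s\lambda(m_{12})}$ replaced by $M(m_{12})e^{sA(m_{12})}b$.

In case (A) take $m_k=n_k$. By (\ref{single}), (\ref{bound}) and
$t\le(1+s)(1+u)$, the contribution of $g(s)$ to $R$ is at most
$C\sqrt{1+s}\,e^{-s\Delta}$. At fixed $s$ it tends to
$$
e^{-s[\lambda(n_1)+\lambda(n_2)]}\,M(n_{12})e^{sA(n_{12})}b\,\big/\,[a(n_1)a(n_2)].
$$
Integration over $s$, together with (\ref{hom}), gives (\ref{A}).

In case (C) we must first solve (\ref{saddle}). Consider
$$
F(m_1,m_2)=\max\{\lambda(m_{12}),\,\lambda(m_1)+\lambda(m_2)\}+m_1v_1+m_2v_2 .
$$
This function is convex and tends to infinity when either $m_k$ tends to $0$ or
$\infty$, so it has a minimum. There a convex combination of the gradients of
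the two branches vanishes. This is the second equation of (\ref{saddle}) with
$0\le\tau\le1$, where $\tau=0$ if $\Delta(m_1,m_2)>0$ and $\tau=1$ if
$\Delta(m_1,m_2)<0$. The value $\tau=0$ would imply $m_k=n_k$ and
$\Delta(n_1,n_2)\ge0$, which is excluded. The value $\tau=1$ would imply
$v_1=v_2=v(m_{12})$ and, by convexity,
$\Delta(m_{12}/2,m_{12}/2)\le\Delta(m_1,m_2)\le0$. Then $v_1=v_2\le v_*$, which
is also excluded. Hence $0<\tau<1$ and $\Delta(m_1,m_2)=0$, so that $m_k>1$.
Conversely, any solution of (\ref{saddle}) minimizes the strictly convex
combination of the two branches with weights $\tau$, $1-\tau$. This combination
lies below $F$ and touches it at the solution, which is therefore the unique
minimum of $F$. The point $(m_1,m_2)$ then determines $\tau$.

Cases (B) and (C) can now be treated together, (B) corresponding to $m_k=n_k$
and $\tau=0$. Since $\Delta(m_1,m_2)=0$, the exponent $\phi$ does not depend on
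$s$. Put $s=\tau t+\sigma\sqrt t$. Then
$Y_k-\bar Y_k=(\xi_k+\sigma d_k)\sqrt t+O(1)$, with $\xi_k=0$ in case (C). The
ratio $t/(1+u)$ is bounded unless $u<(1-\tau)t/2$, and in that range it is at
most $C\sigma^2$. So (\ref{bound}) gives the integrable majorant
$$
t\,e^{-\phi}g\le C(1+|\sigma|)\,e^{-(d_1+d_2)|\sigma|},
$$
and we may integrate (\ref{gauss}) over $\sigma$. For $\tau=0$ the range is
$\sigma>0$, and division by (\ref{single}) gives (\ref{B}). For $\tau>0$ the
range is the whole line. The Gaussian integral equals
$[2\pi\,d^T{\rm adj}(\Sigma)\,d]^{-1/2}=(2\pi tW)^{-1/2}$, where $\Sigma$ is
taken at $s=\tau t$. This gives (\ref{C}) for $G$. Finally $\epsilon>0$, because
$n_k$ is the unique minimum of $\lambda(m)+mv_k$ and $(m_1,m_2)\ne(n_1,n_2)$. By
(\ref{hom}), $G_0$ is negligible.

In case (D) we have $n>2n_c$. Take $m_1=m_2=n/2$, so that
$$
\phi=n(Y_1+Y_2)/2+t\lambda(n)+u\Delta(n/2,n/2),\qquad\Delta(n/2,n/2)<0 .
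$$
By (\ref{bound}) the integral over $u$ has an exponentially decreasing majorant.
At fixed $u$ we insert (\ref{single}) into the source (\ref{source}), with
(\ref{Sbound}) as the majorant for the convolution. The result is (\ref{D}) for
$G$, where $X^{-n}H(z)$ is obtained by convolving
$X^{-n}z(1-z)\ell_i(n)P_{i\to l_1l_2}(z)$ with two Green's functions at time $u$
and integrating with the weight $e^{-u\lambda(n)}du$. Taking the moments of this
expression gives (\ref{H}).

At the end point $n=2n_c$ the exponent $\phi$ is again independent of $s$. Put
$u=\sigma\sqrt t$ and $d=v_c-v_*$, so that $Y_k-\bar Y_k=-ud+O(1)$. Now
(\ref{bound}) gives the majorant $C\sigma^{-1/2}e^{-2d\sigma}$ for
$t^{3/4}e^{-\phi}g$, and (\ref{gauss}) gives the announced factor
$$
\frac{t^{-1/4}}{2\pi\sqrt{2\lambda''(n_c)\lambda''(2n_c)}}
\int_0^\infty\frac{d\sigma}{\sqrt\sigma}\,
\exp\Big(-\frac{\sigma^2d^2}{2\lambda''(2n_c)}\Big).
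$$
For all $n\ge2n_c$ the minimum property of $\psi$ implies
$$
2\psi<2\lambda(n/2)+nv(n)=\Delta(n/2,n/2)+\psi\le\psi .
$$
Thus $\psi<0$ and $G_0$ is again negligible. This completes the derivation of
(A)--(D).

It is natural to ask next whether factorization, $K_\infty=1$, can hold in
region (A). It cannot hold on an open set of rays for {\it any} input, since
$K_\infty$ is analytic in this connected region and diverges at $\Delta=0$. A
sharper answer comes from writing $K_\infty-1$ as a sum of covariances. For a
splitting $i\to l_1l_2$ define
$$
\delta(n)=z^nr_{l_1}(n)+(1-z)^nr_{l_2}(n)-r_i(n),\qquad
\Gamma_i=\frac12\sum_{l_1l_2}\int_0^1dz\,P_{i\to l_1l_2}(z)\,\delta(n_1)\delta(n_2).
$$
The regularized kernels act on any vector $w$ as
$$
[A(n)w]_i=\frac12\sum_{l_1l_2}\int_0^1dz\,P_{i\to l_1l_2}(z)
\big[z^nw_{l_1}+(1-z)^nw_{l_2}-w_i\big].
$$
Take $w_j=r_j(n_1)r_j(n_2)$. Expanding the product $\delta(n_1)\delta(n_2)$ and
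using $Ar=\lambda r$, we find
$\Gamma=b-[\lambda(n_1)+\lambda(n_2)-A(n_{12})]w$. Substitution in (\ref{A})
gives
\begin{gather}
K_\infty-1=
\frac{V+M(n_{12})[\lambda(n_1)+\lambda(n_2)-A(n_{12})]^{-1}\Gamma}{a(n_1)a(n_2)},
\label{cov}\\
V=a(n_1,n_2)+M(n_{12})\cdot w-a(n_1)a(n_2).\nonumber
\end{gather}

At $n_1=1$ we have $\delta(1)=0$, so $\Gamma=0$. The momentum sum
rules~\cite{gs},
$$
\sum_jM^j(1)=1,\qquad \sum_{j_1}M^{j_1j_2}(1,n)=M^{j_2}(n)-M^{j_2}(n+1),
$$
give $V=0$ as well. Therefore {\it for every input obeying the momentum sum
rules $K\to1$ on the two lines $n_1=1$ and $n_2=1$}, for all parton species and
whatever the ray of the other parton.

Suppose now that the initial distributions are the one- and two-particle
densities of some ensemble of parton configurations, as in the parton model.
Then $V$ is the covariance of $Z(n_1)$ and $Z(n_2)$, where $Z(n)=\sum x^nr_j(n)$
is summed over the partons of a configuration. On the diagonal $V\ge0$, and hence
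\begin{equation}\label{lower}
K_\infty(n,n)-1\ \ge\ \frac{M(2n)[2\lambda(n)-A(2n)]^{-1}\Gamma}{a(n)^2}\ >\ 0,
\qquad n_0<n<n_c,\quad n\ne1 .
\end{equation}
The last inequality holds for three reasons: $\Gamma_i\ge0$; the channel
$g\to gg$, with $\delta=z^n+(1-z)^n-1$, makes $\Gamma_g>0$; and the inverse
matrix $\int_0^\infty ds\,e^{s[A(2n)-2\lambda(n)]}$ has positive entries. The
bound contains {\it single} distributions only, and it is attained when $Z(n)$
does not fluctuate. With momentum conservation, exactly one of the diagonal rays
(\ref{ray}) therefore factorizes. The sum rule, found to be necessary in
Ref.~\cite{gbs}, is sufficient on that ray and on no other diagonal ray.

Let us turn to the conjecture of Ref.~\cite{talk}, which concerns two gluons
with $x_1=x_2=x\to0$ at {\it fixed} $t>0$. Let each initial $xD^i(x,0)$ be a
finite sum of terms $x^\alpha(1-x)^\beta f(x)$, with $\beta\ge2$ and with $f$
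smooth and positive on $[0,1]$. Let $\alpha_0>-1$ be the smallest exponent
$\alpha$ that occurs. Put $\bar r_g=1$, $\bar r_q=\bar r_{\bar q}=C_F/N_c$ and
$$
\mathcal R[N]=\sum_iN_i\,\bar r_i\Big(\bar r_i+\frac13\Big)\Big/
\Big(\sum_iN_i\bar r_i\Big)^2 .
$$
Then, for any $\eta>0$,
\begin{equation}\label{smallx}
\begin{array}{lll}
R\to\mathcal R[N], & N_i=\int_0^1dx\,D^i(x,0), & \text{if }\alpha_0>0,\\[4pt]
R\simeq\mathcal R[N]\sqrt{N_ct/(2Y)},\quad & N_i=\lim_{x\to0}xD^i(x,0),\quad
& \text{if }\alpha_0=0,\\[4pt]
R=O(x^{|\alpha_0|-\eta}), & & \text{if }\alpha_0<0 .
\end{array}
\end{equation}
So the limit always exists. It is non-zero exactly when the initial number of
partons is finite, and it is then independent of $Q^2$. The inverse dependence
on the multiplicity is as in Ref.~\cite{snig11}. The lowest-order estimate of
Ref.~\cite{bdfs} has the form of $\mathcal R[N]$ with $1/2$ in place of $1/3$.
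For one initial gluon $\mathcal R=4/3$, the value familiar from multiplicity
fluctuations in jets~\cite{kuv}.

To prove (\ref{smallx}), write $A(\omega)=2N_c\Pi/\omega+A_{\rm reg}(\omega)$,
where $\Pi_{ij}=\bar r_i\delta_{jg}$ is a projector. For $u\le t$ and
$0<{\rm Re}\,\omega\le2$,
\begin{equation}\label{pole}
\|e^{uA(\omega)}\|\le C\exp[2N_cu\,{\rm Re}(1/\omega)].
\end{equation}
For $|{\rm Im}\,\omega|\le1$ this follows by choosing a scalar product in which
$\Pi$ is orthogonal, since $A_{\rm reg}$ is bounded there. For
$|{\rm Im}\,\omega|>1$ the off-diagonal entries of $A$ are bounded and the real
parts of the diagonal ones are bounded above, so the row-sum estimate used for
(\ref{decay}) applies.

Two further estimates make the contour integrals converge. Three integrations by
parts give $M(\omega)=O(|\omega|^{-3})$ at large ${\rm Im}\,\omega$. Two
integrations by parts in the variable $\ln[z/(1-z)]$ give
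$$
|B(n+ip_1,n+ip-ip_1)|\le\frac Cn\min\Big\{1,\frac{(1+|p|)^2}{p_1^2}\Big\},
$$
whose integral over $p_1$ is at most $C(1+|p|)/n$. Thus $|M||B|$ is integrable
over both contours. For $\alpha_0\ge0$ and $n\to0$ the integral is at most a
power of $1/n$.

If $\alpha_0<0$, take both contours at ${\rm Re}\,\omega_k=(|\alpha_0|+\eta)/2$
with small $\eta$. This gives $G\le Cx^{-|\alpha_0|-\eta}$. Positivity of the
Green's functions gives $xD^g\ge c\,x^{-|\alpha_0|}$, and the third line of
(\ref{smallx}) follows.

If $\alpha_0\ge0$, set
$$
n=\sqrt{2N_ct/Y},\qquad T=nY,\qquad\omega_k=n(1+i\kappa_k),\qquad\sigma=2N_cs/n,
$$
and $h=\sum_k\kappa_k^2/(1+\kappa_k^2)\le2$. By (\ref{pole}) the integrand of
$G$ is bounded by
$$
C|M||B|\exp\Big[4T-\frac{2N_c}{n}\Big(\frac{3s}2+uh\Big)\Big]
\le C|M||B|\,e^{4T-\sigma/2-Th/2}.
$$
Since $T\propto1/n$, the region $\max|\kappa_k|>1$ is exponentially suppressed.
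In the remaining region $|M|\le M(2n)$ and $|B|\le C/n$, so this bound is an
integrable majorant in the variables $\sigma$ and $y_k=\kappa_k\sqrt T$. At
fixed $\sigma$ and $y_k$ we use
$\lambda(\omega)=2N_c/\omega+\lambda_0+O(\omega)$, with a constant $\lambda_0$,
to obtain
\begin{gather*}
e^{\omega_kY}e^{uA(\omega_k)}=e^{2T+\lambda_0t-y_k^2-\sigma}\,[\Pi+o(1)],\qquad
e^{sA(\omega_1+\omega_2)}\to e^{\sigma\Pi/2},\\
B_i^{l_1l_2}\bar r_{l_1}\bar r_{l_2}\,ds\to2\bar r_i^2\,d\sigma .
\end{gather*}
The same estimates apply to each single distribution, without the factor
$e^{-\sigma}$. The Gaussian integrals therefore cancel in $R$. Because
$e^{\sigma\Pi/2}=1+(e^{\sigma/2}-1)\Pi$, the remaining integral is
$$
\int_0^\infty d\sigma\,2e^{-2\sigma}\big[\bar r_i^2+(e^{\sigma/2}-1)\bar r_i\big]
=\bar r_i^2+\frac{\bar r_i}3 .
$$
Hence $R\simeq\sum_iM^i(2n)\,\bar r_i(\bar r_i+1/3)/[M(n)\cdot\bar r]^2$. Since
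$M(n)\to N$ for $\alpha_0>0$ and $nM(n)\to N$ for $\alpha_0=0$, the first two
lines of (\ref{smallx}) are proved.

The critical exponents are easily evaluated, because $\lambda$ is the larger
eigenvalue of the usual $2\times2$ singlet matrix. For $n_f=4$ its closed form
gives $\lambda(1.45)\approx-1.668$ and $\lambda(2.9)\approx-3.334$, and
$$
n_c\approx1.45,\qquad v_*\approx0.71,\qquad v_c\approx2.26,\qquad v(1)\approx5.89 .
$$
Along the diagonal the perturbative correlations thus dominate down to
$x\sim L^{-0.54}$, and along no steeper ray. The power law (\ref{C}) holds
between this value and $x\sim L^{-0.17}$. Exact factorization occurs at
$x\sim L^{-1.41}$.

The derivation also shows when the dominant splitting takes place. In region (A)
it occurs at $s=O(1)$, which is why the initial two-parton distribution is never
forgotten there. In region (C) it occurs at $s=\tau t+O(\sqrt t)$, and in region
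(D) at $t-s=O(1)$.

These results concern the leading-order equations, without higher-order kernels,
BFKL resummation or saturation. At collider scales $t$ is below one, so
(A)--(D) describe the limiting structure and do not replace numerical evolution.
For an input with $n_0>0$ the rays with $v_k\ge v(n_0)$ are not covered. We also
recall that $G$ and $G_0$ enter cross sections with different transverse
weights~\cite{rs,bdfs}, which is why $R$ and $K$ were given separately.

In summary, the dominance of perturbative correlations extends from finite $x$
into a region of vanishing $x$ whose exact boundary is
$\lambda(n_1+n_2)=\lambda(n_1)+\lambda(n_2)$. Inside this region the double
distributions are determined asymptotically by the single ones, including their
normalization. Outside it the correlations tend to the finite limit (\ref{A}),
and factorization is exact on the two lines selected by momentum conservation.
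At fixed $Q^2$ the small-$x$ limit is given by (\ref{smallx}).

\section*{Acknowledgements}

The problem comes from Ref.~\cite{talk}, and the comparison of eigenvalues from
Ref.~\cite{ks}. Several ideas are borrowed from the theory of branching
processes. The inequality $\lambda(2n)<2\lambda(n)$ is the analogue of the
square-integrability condition for additive martingales, and $Z(n)$ is the
analogue of the sum that defines them~\cite{biggins}. Exponential tilting with
local limit estimates is a standard tool for fragmentation
processes~\cite{br}. Related transitions in the branching time of a pair are
known for branching Brownian motion~\cite{cp}, and changes of regime are known
for angular correlations in jets~\cite{jets}. No theorem of these works is used
above.

\end{document}
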